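\documentclass[12pt,a4paper]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=2.5cm,bottom=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\Zbb}{\mathbf Z}
\newcommand{\Fbb}{\mathbf F}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\st}{{*}}
\newcommand{\bst}{\bar{*}}

\title[Hyperbolic triangle groups with property (T)]{Hyperbolic $k$-fold triangle groups\\ with property (T) for every $k\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit an infinite hyperbolic group with Kazhdan's property (T) that has three generators and six relators of total length $31$. It is a non-positively curved $3$-fold generalized triangle group; experiments of Caprace, Conder, Kaluba and Witzel had suggested that no hyperbolic group of this kind has (T). We then show that an infinite hyperbolic $k$-fold generalized triangle group with property (T) exists if and only if $k\geq 3$, and that there are infinitely many for $k=4$ and for $k=5$. No proof relies on a computer.
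\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Infinite hyperbolic groups with Kazhdan's property (T) are abundant, but small explicit ones are hard to come by. They are out of reach of the cubical methods which prove that many hyperbolic groups are residually finite, a property now known to fail for hyperbolic groups in general \cite{OAI}. A convenient source of examples is the class of \textbf{$k$-fold generalized triangle groups}, introduced by Lubotzky--Manning--Wilton \cite{LMW}. Such a group is generated by three cyclic groups of order $k$, any two of which generate a finite group, and it is presented by the relations of those three finite groups. When $k=3$ it is called \textbf{trivalent}. In the non-positively curved case it acts geometrically on a CAT($0$) triangle complex with $k$ triangles along each edge.

\begin{qu}\label{qu:main}
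For which $k$ is there an infinite hyperbolic $k$-fold generalized triangle group with property (T)?
\end{qu}

For $k=2$ there is none, since the groups in question are Coxeter groups and infinite Coxeter groups do not have (T) \cite{BJS}. In \cite{LMW}, Ramanujan graphs are used to produce examples for certain $k\geq 18$, and a theorem of Varj\'u recorded there covers all sufficiently large odd $k$. Caprace--Conder--Kaluba--Witzel \cite{CCKW} obtained examples for every prime $k\geq 7$ and, with computer assistance, for $k=5$. The finite quotients of their groups were studied further in \cite{CK}. To our knowledge the cases $k=3$ and $k=4$ have remained open.

The available evidence pointed to a negative answer for $k=3$. Among the $252$ trivalent groups examined in \cite{CCKW}, property (T) was found only for four non-hyperbolic lattices of $\widetilde A_2$-buildings, and it was disproved for most of the others; see also \cite{Ash}. It is suggested in \cite[\S6]{CCKW} that $k\geq4$ is necessary. Our main result shows that it is not.

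\begin{thm}\label{thm:main}
The group
\begin{align*}
\mathscr H=\langle a,b,c\mid{}& a^3,\ b^3,\ c^3,\ a^{-1}b^{-1}ab,\ bc^{-1}b^{-1}cbc^{-1},\\
& a^{-1}c^{-1}ac\,a^{-1}c^{-1}a^{-1}c\,a^{-1}c\,ac\,\rangle
\end{align*}
is a non-positively curved trivalent triangle group. It is infinite and hyperbolic, and it has Kazhdan's property (T).
\end{thm}

The relators have total length $31$. The shortest earlier presentation of an infinite hyperbolic Kazhdan group that we know of has length $72$; it appears in \cite{CCKW} and improves on the length $555$ of \cite{Cap}.

The vertex groups of $\mathscr H$ have orders $9$, $21$ and $384$. The links are $K_{3,3}$, the Heawood graph, and a cubic graph of girth $12$ with $256$ vertices. The last one lies outside the range searched in \cite{CCKW}, where links have at most $54$ vertices. It is small enough for the criterion of Ershov--Jaikin-Zapirain \cite{EJ} to apply. The triangles of the complex are Euclidean, with angles $\pi/2,\pi/3,\pi/6$, so hyperbolicity is not automatic. We prove it by showing that the third link has too few $12$-cycles for a flat plane to exist.

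We next answer Question~\ref{qu:main}.

\begin{thm}\label{thm:all}
Let $k\geq2$. There is an infinite hyperbolic $k$-fold generalized triangle group with property (T) if and only if $k\geq3$. For all but finitely many $k$, it can be chosen non-positively curved.
\end{thm}

The examples are non-positively curved whenever $k=3$, or $k$ is an odd prime, or $k-1\geq 3$ is a prime power, or some prime power $q\leq k^2/6$ is congruent to $1$ modulo $k$. This includes all $k$ with $3\leq k\leq20$. We do not prove that non-positive curvature can be achieved for every $k\geq3$. For the possible exceptions our groups are finite central extensions of non-positively curved ones, and we have no explicit bound on those exceptions.

For $k=5$, the problem of finding an infinite family was left open in \cite[\S6]{CCKW}. Such a family exists already for $k=4$.

\begin{thm}\label{thm:families}
Let $k\geq4$ be such that $k-1$ is a prime power. Up to isomorphism, there are infinitely many non-positively curved $k$-fold generalized triangle groups that are infinite, hyperbolic and have property (T).
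\end{thm}

Theorem~\ref{thm:families} combines two known ideas: Ramanujan graphs as links \cite{LMW}, here those of Morgenstern's lattices \cite{Mor}, and a complete bipartite link at one vertex \cite[\S6]{CCKW}. For $k=4$ the Ramanujan bound gives exactly the equality case of the criterion, and we have to show that it is not attained.

\medskip
Section~\ref{sec:prelim} collects the general results we use. The group of order $384$ is studied in Section~\ref{sec:graph}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:trivalent}. Section~\ref{sec:large} contains the proofs of Theorems~\ref{thm:all} and~\ref{thm:families}. Numbered references to \cite{CCKW} follow the arXiv version of December 2020.

\section{Generalized triangle groups and property (T)}\label{sec:prelim}

Let $X$ be a finite group generated by cyclic subgroups $A,B$ of order $k$ with $A\cap B=\{1\}$. The \textbf{coset graph} $\Gamma_X(A,B)$ has vertex set $X/A\sqcup X/B$ and an edge joining $gA$ to $gB$ for each $g\in X$. It is connected, bipartite and $k$-regular. Conversely, let a group act on a connected bipartite graph, preserving the two parts and acting regularly on the edges. Then the graph is the coset graph of the stabilizers of two adjacent vertices. We set
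$$\varepsilon_X(A,B)=\lambda_2/k,$$
where $\lambda_2$ is the second largest adjacency eigenvalue of $\Gamma_X(A,B)$. This is the cosine of the representation angle between $A$ and $B$, see \cite[\S2.3]{CCKW}. For $X=C_k\times C_k$ the graph is $K_{k,k}$, which has girth $4$, and $\varepsilon_X(A,B)=0$.

Now let $A=\grp a$, $B=\grp b$, $C=\grp c$ be cyclic of order $k$, and let $X_0=\grp{A,B}$, $X_1=\grp{B,C}$, $X_2=\grp{A,C}$ be finite groups as above. The associated \textbf{$k$-fold generalized triangle group} $G$ is the quotient of $A*B*C$ by the relations holding in the \textbf{vertex groups} $X_0,X_1,X_2$. Let $2r_i$ be the girth of the coset graph of $X_i$ and let $\varepsilon_i$ be the corresponding cosine. We call $G$ \textbf{non-positively curved} if $1/r_0+1/r_1+1/r_2\leq1$.

\begin{thm}[{\cite[Theorem~II.12.28]{BH}, \cite[Theorem~3.1]{CCKW}}]\label{thm:NPC}
Assume that $G$ is non-positively curved.
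\begin{enumerate}[(i)]
\item $G$ is infinite, each $X_i$ embeds in $G$, and every finite subgroup is conjugate into some $X_i$.
\item $G$ acts on a $\mathrm{CAT}(0)$ triangle complex $Y$, regularly on the set of triangles. A base triangle has angles $\pi/r_i$, vertex stabilizers $X_i$ and side stabilizers $A,B,C$. The links are the three coset graphs.
\item If $1/r_0+1/r_1+1/r_2<1$, then $G$ is hyperbolic.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem~5.9]{EJ}}]\label{thm:EJ}
If the $X_i$ embed in $G$ and
$$\varepsilon_0^2+\varepsilon_1^2+\varepsilon_2^2+2\varepsilon_0\varepsilon_1\varepsilon_2<1,$$
then $G$ has property (T).
\end{thm}

\section{An edge-regular cubic graph of girth $12$}\label{sec:graph}

An \textbf{alternating word} of length $2n$ in $a,c$ is a word $a^{\alpha_0}c^{\gamma_0}\cdots a^{\alpha_{n-1}}c^{\gamma_{n-1}}$ with all exponents in $\{\pm1\}$. The \textbf{rotations} of a word are those of its cyclic permutations that begin with $a^{\pm1}$. The last relator $w$ of $\mathscr H$ is the alternating word with
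\begin{equation}\label{eq:w}
(\alpha_0,\dots,\alpha_5)=(-,+,-,-,-,+),\qquad(\gamma_0,\dots,\gamma_5)=(-,+,-,+,+,+).
\end{equation}
In this section $X=\langle a,c\mid a^3,c^3,w\rangle$, $A=\grp a$, $C=\grp c$ and $\Gamma=\Gamma_X(A,C)$.

\begin{prop}\label{prop:X}
The group $X$ has order $384$, and $A,C$ are distinct subgroups of order $3$. Moreover:
\begin{enumerate}[(i)]
\item $\varepsilon_X(A,C)<\sqrt7/3$.
\item $\Gamma$ has girth $12$.
\item Exactly $14$ alternating words of length $12$ are trivial in $X$: the six rotations of $w$, the six rotations of $w^{-1}$, and the words $(ac)^6$ and $(a^{-1}c^{-1})^6$.
\end{enumerate}
\end{prop}

The proof occupies the rest of the section.

\subsection{The group}

Put $x_1=ac^{-1}$, $x_2=cac$ and $x_3=c^{-1}a$, with indices modulo $3$. Then $cx_ic^{-1}=x_{i+1}$, and the relation $a^3=1$ reads $x_1x_2x_3=1$. We have $w=x_3^{-1}x_2x_3^{-1}x_1^{-2}x_2$. Substituting $x_3^{-1}=x_1x_2$ gives $cw^{-1}c^{-1}=x_1x_2^3x_1^2x_2x_1$. Therefore $X=P\rtimes C$, where
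$$P=\langle x_1,x_2,x_3\mid x_1x_2x_3,\ \ x_i^2x_{i+1}^3x_i^2x_{i+1}\ \ (i=1,2,3)\rangle.$$
Let $m_i=x_i^2$ and $M=\grp{m_1,m_2,m_3}$.

\begin{lem}\label{lem:upper}
The subgroup $M$ is abelian and normal in $P$, with $|M|\leq32$ and $|P/M|\leq4$. Moreover $(ac)^6=1$ in $X$.
\end{lem}

\begin{proof}
With $u=x_i^2x_{i+1}$, the $i$-th relation reads $um_{i+1}u=1$. So $m_{i+1}=u^{-2}$ commutes with $u$, hence with $m_i$. Thus $M$ is abelian. We write it additively and denote conjugation by a dot.

The $i$-th relation now becomes $x_{i+1}\cdot m_i=-m_i-2m_{i+1}$. Since $x_{i+1}^2$ centralizes $M$ and $x_{i+2}=x_{i+1}^{-1}x_i^{-1}$, we get
\begin{equation}\label{eq:action}
x_j\cdot m_i=-m_i-2m_{i+1}\qquad\text{for }j\neq i.
\end{equation}
So $M$ is normal, and $P/M$ is a quotient of $C_2\times C_2$. Applying $x_1$ twice to $m_2$ gives $4m_1+4m_3=0$. By symmetry, the elements $4m_i$ are all equal to an element $t$ with $2t=0$.

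Consider the commutator
$$\kappa=x_1x_2x_1^{-1}x_2^{-1}=x_3^{-2}(x_2^{-1}x_1^{-2}x_2)x_2^{-2}=m_1+m_2-m_3.$$
The element $x_1^2x_2x_1^{-2}x_2^{-1}$ equals both $m_1-x_2\cdot m_1=2m_1+2m_2$ and $x_1\cdot\kappa+\kappa=4m_1-2m_3$. Hence $2m_1=2m_2+2m_3$, and doubling gives $t=0$. Thus $4m_i=0$ and $2(m_1+m_2+m_3)=0$, so that $|M|\leq32$ and $2\kappa=0$. Finally, $(ac)^3=x_1x_3x_2=x_2^{-1}\kappa^{-1}x_2$.
\end{proof}

Let $\Theta$ be the set of the $32$ triples $\theta=(\theta_1,\theta_2,\theta_3)$ of fourth roots of unity with $(\theta_1\theta_2\theta_3)^2=1$. Take a space with orthonormal basis $e_0,e_1,e_2,e_3$, where the indices $1,2,3$ are read modulo $3$ and $0$ is kept apart. For $\theta\in\Theta$ define
$$\rho_\theta(x_i)\colon\quad e_0\mapsto e_i,\quad e_i\mapsto\theta_ie_0,\quad e_{i+1}\mapsto\bar\theta_{i+2}e_{i+2},\quad e_{i+2}\mapsto\bar\theta_i\theta_{i+1}^2\theta_{i+2}e_{i+1}.$$

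\begin{lem}\label{lem:lower}
Each $\rho_\theta$ is a representation of $P$. The group $P$ has order $128$, and $\bigoplus_\theta\rho_\theta$ is its regular representation.
\end{lem}

\begin{proof}
The product $\rho_\theta(x_1)\rho_\theta(x_2)\rho_\theta(x_3)$ fixes $e_0,e_1,e_3$ and multiplies $e_2$ by $(\theta_1\theta_2\theta_3)^2=1$. The matrix of $m_i$ is diagonal, with entry $\theta_i$ at $e_0,e_i$ and entry $\bar\theta_i\theta_{i+1}^2$ at $e_{i+1},e_{i+2}$. So $m_i\,x_{i+1}m_ix_{i+1}^{-1}$ and $m_{i+1}^2$ both act as the scalar $\theta_{i+1}^2$. Their product is the $i$-th relator, which therefore acts trivially.

The group $M$ acts on $e_0$ by the character $\chi_\theta\colon m_i\mapsto\theta_i$, and $P$ permutes the four coordinate lines transitively. By Lemma~\ref{lem:upper}, $|M|=32$ and $|P/M|=4$. The $\chi_\theta$ are all the characters of $M$, and $\rho_\theta$ is induced from $\chi_\theta$.
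\end{proof}

Thus $|X|=384$. The element $a=x_1c$ has order $3$, and it is not in $C$ because $x_1\neq1$.

\subsection{The spectrum}

Identify $X/C$ with $P$. The non-backtracking walks of length $2$ from $g\in P$ end at the vertices $gx_i^{\pm1}$. So the square of the adjacency operator of $\Gamma$ acts on $\ell^2(X/C)$ as $3+\Sigma$, where $\Sigma=\sum_i(x_i+x_i^{-1})$ acts in the regular representation of $P$.

\begin{lem}\label{lem:spec}
The characteristic polynomial of $\Sigma$ is
$$(\lambda-6)(\lambda-2)^6(\lambda+2)^9(\lambda^2-8)^6\lambda^4f(\lambda)^{24},\qquad f(\lambda)=\lambda^4-12\lambda^2-8\lambda+8.$$
\end{lem}

\begin{proof}
The Hermitian matrix $\rho_\theta(\Sigma)$ has zero diagonal, and its other entries are determined by
$$\Sigma_{i,0}=1+\bar\theta_i,\qquad\Sigma_{i+2,i+1}=\bar\theta_{i+2}(1+\theta_i\theta_{i+1}^2).$$

Suppose that all $\theta_i$ are real. View the matrix as a graph with edge weights $\pm2$. According as $0$, $1$, $2$ or $3$ of the $\theta_i$ equal $-1$, it is a complete graph with positive weights, a $4$-cycle with negative product of weights, two disjoint edges, or empty. The characteristic polynomials are $(\lambda-6)(\lambda+2)^3$, $(\lambda^2-8)^2$, $(\lambda^2-4)^2$ and $\lambda^4$. They occur $1$, $3$, $3$ and $1$ times.

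In each of the other $24$ triples exactly one entry is real, say $\theta_3$. By \eqref{eq:action}, conjugating $\chi_\theta$ by $x_1$ changes the sign of $\theta_3$, so we may assume $\theta_3=1$. Then
$$\Sigma_{10}=\Sigma_{32}=1+\bar\theta_1,\quad\Sigma_{20}=1+\bar\theta_2,\quad\Sigma_{13}=\bar\theta_1(1+\theta_2),\quad\Sigma_{30}=2,\quad\Sigma_{21}=0.$$
The squared moduli of these six entries add up to $12$. The two triangles give $\Sigma_{03}\Sigma_{32}\Sigma_{20}+\Sigma_{01}\Sigma_{13}\Sigma_{30}=4(1+\bar\theta_1)$, whose real part is $4$. The $4$-cycle gives $\Sigma_{01}\Sigma_{13}\Sigma_{32}\Sigma_{20}=4\bar\theta_1$, whose real part is $0$, so the determinant is $4+4=8$. Hence the characteristic polynomial is $f$.
\end{proof}

Since $f(4)=40$ and $f$ is increasing on $[4,\infty)$, every eigenvalue of $\Sigma$ other than the simple eigenvalue $6$ is less than $4$. So $\lambda_2^2<7$, which proves Proposition~\ref{prop:X}(i).

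\subsection{The short cycles}

Let $N_n$ be the operator on $\ell^2(X/C)$ that counts non-backtracking walks of length $2n$. As in any cubic graph, $N_1=\Sigma$, $N_2=\Sigma^2-\Sigma-6$, and $N_{n+1}=(\Sigma-1)N_n-4N_{n-1}$ for $n\geq2$. Thus
\begin{align*}
N_3&=\Sigma^3-2\Sigma^2-9\Sigma+6,\\
N_4&=\Sigma^4-3\Sigma^3-11\Sigma^2+19\Sigma+18,\\
N_5&=\Sigma^5-4\Sigma^4-12\Sigma^3+38\Sigma^2+35\Sigma-42,\\
N_6&=\Sigma^6-5\Sigma^5-12\Sigma^4+62\Sigma^3+41\Sigma^2-153\Sigma-30.
\end{align*}
The first six power sums of the roots of $f$ are $0,24,24,256,480,3072$. By Lemma~\ref{lem:spec}, the normalized traces of $\Sigma,\dots,\Sigma^6$ are $0,6,6,66,150,996$. Those of $N_1,\dots,N_6$ are therefore $0,0,0,0,0,42$.

Since $P$ is transitive on $X/C$, these numbers count the closed non-backtracking walks at a given vertex. So $\Gamma$ has girth $12$, and $42/3=14$ closed walks of length $12$ start along a given edge at that vertex. These walks correspond bijectively to the alternating words of length $12$ that are trivial in $X$. The $14$ words in Proposition~\ref{prop:X}(iii) are distinct, and they are trivial by the definition of $X$ and Lemma~\ref{lem:upper}. This completes the proof of Proposition~\ref{prop:X}.\qed

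\section{A trivalent hyperbolic triangle group with property (T)}\label{sec:trivalent}

\subsection{The triangle of groups}

The group $\mathscr H$ is the trivalent triangle group with vertex groups $X_0=C_3\times C_3$, $X_2=X$ and
$$X_1=\langle b,c\mid b^3,c^3,r\rangle,\qquad r=bc^{-1}b^{-1}cbc^{-1}.$$
By \cite[\S4.2]{CCKW}, $X_1$ is the Frobenius group of order $21$, its coset graph is the Heawood graph, and $\varepsilon_1=\sqrt2/3$. Proposition~\ref{prop:X} gives $(r_0,r_1,r_2)=(2,3,6)$ and
$$\varepsilon_0^2+\varepsilon_1^2+\varepsilon_2^2+2\varepsilon_0\varepsilon_1\varepsilon_2<\tfrac29+\tfrac79=1.$$
By Theorems~\ref{thm:NPC} and~\ref{thm:EJ}, $\mathscr H$ is non-positively curved, infinite, and has (T). By the Flat Plane Theorem \cite[Theorem~III.H.1.5]{BH}, Theorem~\ref{thm:main} follows from the next statement.

\begin{prop}\label{prop:noflat}
The complex $Y$ of $\mathscr H$ contains no isometrically embedded Euclidean plane.
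\end{prop}

We need the short relations of $X_1$. Define a function $\phi$ of two signs by
$$\phi(-,+)=-1,\qquad\phi(+,+)=\phi(+,-)=\phi(-,-)=+1.$$

\begin{lem}\label{lem:hexagon}
If $b^{\beta_0}c^{\delta_0}b^{\beta_1}c^{\delta_1}b^{\beta_2}c^{\delta_2}=1$ in $X_1$, with all exponents in $\{\pm1\}$, then $\beta_i=\delta_{i+1}\,\phi(-\delta_{i-1},-\delta_i)$ for all $i$ modulo $3$.
\end{lem}

\begin{proof}
Each edge of the Heawood graph lies on $8$ hexagons, so there are $8$ such relations. Six come from $r$ and $r^{-1}$. The other two are $(bc)^3$ and $(b^{-1}c^{-1})^3$, because $b$ and $c$ have the same image in $X_1/C_7$ and every element outside $C_7$ has order $3$. Up to cyclic shift, $(\beta;\delta)$ is thus $(+,-,+;\,-,+,-)$, or $(-,-,+;\,+,-,+)$, or constant. The formula holds in each case.
\end{proof}

\subsection{Labelling a flat}

Suppose that $F\subset Y$ is a flat plane, and orient it. If $F$ meets an open triangle of $Y$, the intersection is open and closed in that triangle. So $F$ is a subcomplex. It is the barycentric subdivision of a tiling $\mathcal T$ by equilateral triangles. The vertices, edge midpoints and face centres of $\mathcal T$ have stabilizers conjugate to $X_2$, $X_0$ and $X_1$ respectively.

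Identify the triangles of $Y$ with the elements of $\mathscr H$. Crossing a side then multiplies on the right by $a^{\pm1}$, $b^{\pm1}$ or $c^{\pm1}$. Going counterclockwise around a vertex of $F$, we read a relation of the corresponding vertex group. The loops around the two ends of a side cross it in opposite directions, so they read opposite exponents on it.

Around a vertex $v$ of $\mathcal T$ we read an exponent of $a$ on each edge at $v$ and an exponent of $c$ in each corner at $v$. Around a face centre we read an exponent of $b$ for each edge of the face. The relation read at a midpoint has the form $a^\alpha b^\beta a^{-\alpha}b^{-\beta}$. This gives two rules.
\begin{enumerate}[(F1)]
\item The two ends of an edge of $\mathcal T$ read opposite exponents of $a$ on it.
\item The two faces containing an edge of $\mathcal T$ read opposite exponents of $b$ for it.
\end{enumerate}
Lemma~\ref{lem:hexagon} gives a third.
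\begin{enumerate}[(F1)]
\setcounter{enumi}{2}
\item Let a face have vertices $v,v',v''$ in counterclockwise order, and let them read the exponents $\gamma,\gamma',\gamma''$ of $c$ in its corners. Then the face reads the exponent $-\gamma''\phi(\gamma,\gamma')$ of $b$ for the edge $vv'$.
\end{enumerate}

To a directed edge $v\to v'$ of $\mathcal T$ we attach the alternating word read around $v$, starting at that edge. It is one of the $14$ words of Proposition~\ref{prop:X}(iii). The \textbf{type} of the directed edge is defined as follows.
\begin{itemize}
\item It is $j\in\Zbb/6$ if the word is the rotation of $w$ that starts with the letter $a^{\alpha_j}$ of \eqref{eq:w}.
\item It is $\st$ if the word is $(ac)^6$.
\item It is $\bar j$ or $\bst$ if the type would be $j$ or $\st$ for the opposite orientation of $F$.
\end{itemize}
We put $\bar{\bar t}=t$, so that reversing the orientation changes every type $t$ to $\bar t$. If an edge leaving $v$ has type $t$, the next and previous ones in counterclockwise order have types denoted $t^+$ and $t^-$. Thus $j^\pm=j\pm1$ and $\bar j^{\,\pm}=\overline{j\mp1}$, while $\st$ and $\bst$ are fixed.

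If the word of type $t$ is $a^{\alpha'_0}c^{\gamma'_0}\cdots a^{\alpha'_5}c^{\gamma'_5}$, we attach to $t$ the four signs
$$I=\alpha'_1,\qquad L=\gamma'_0,\qquad R=\gamma'_5,\qquad O=-\alpha'_5.$$
Passing from $t$ to $\bar t$ changes $(I,L,R,O)$ to $(O,-R,-L,I)$ and changes the sign of $\alpha'_0$. Table~\ref{tab:types} is read off from \eqref{eq:w}.

\begin{table}[ht]
$$\begin{array}{c|ccccccc|ccccccc}
&\multicolumn{7}{c|}{\alpha'_0=+}&\multicolumn{7}{c}{\alpha'_0=-}\\
t&1&5&\bar0&\bar2&\bar3&\bar4&\st&0&2&3&4&\bar1&\bar5&\bst\\ \hline
I&-&-&-&-&+&+&+&+&-&-&+&+&+&-\\
L&+&+&-&-&+&-&+&-&-&+&+&+&-&-\\
R&-&+&+&+&-&-&+&+&+&-&+&-&-&-\\
O&+&+&+&-&-&+&-&-&-&+&+&-&-&+
\end{array}$$
\caption{The fourteen types.}\label{tab:types}
\end{table}

\subsection{The star of a vertex}

Call a vertex $v$ of $\mathcal T$ \textbf{ordinary} if the edges leaving it do not have type $\st$ or $\bst$. By (F1), two non-ordinary vertices can be adjacent only if one has type $\st$ and the other $\bst$. So every face has an ordinary vertex.

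For an ordinary vertex $v$, exactly one orientation of $F$ gives the edges leaving $v$ the types $0,\dots,5$. Use that orientation. Let $n_i$ be the neighbour such that $v\to n_i$ has type $i$, and let $s_i$ be the type of $n_i\to v$. The sequence $s_0s_1s_2s_3s_4s_5$ is the \textbf{star} of $v$.

\begin{lem}\label{lem:stars}
The star of an ordinary vertex is one of the sequences $S_1,\dots,S_{27}$ of Table~\ref{tab:stars}.
\end{lem}

\begin{table}[ht]
{\small
$$\begin{array}{c|c|l|l}
s_2s_3&R_0R_1&\text{candidates for }s_4s_5&\text{solutions }s_0s_1s_2s_3s_4s_5\\ \hline
1\,\bar4&-\,+&\bar3\,3,\ \ \st\,3&S_1=\bar4\,0\,1\,\bar4\,\st\,3\\
1\,\bar3&-\,-&1\,4,\ \ 1\,\bar1,\ \ 5\,4,\ \ 5\,\bar1&S_2=1\,\bar1\,1\,\bar3\,1\,\bar1,\quad S_3=\bar4\,\bar1\,1\,\bar3\,5\,4\\
1\,\st&-\,-&1\,0,\ \ 1\,\bar5,\ \ 5\,0,\ \ 5\,\bar5&S_4=1\,\bar5\,1\,\st\,5\,0,\quad S_5=1\,\bar1\,1\,\st\,5\,\bar5\\ \hline
5\,\bar4&-\,-&\bar4\,0,\ \ \bar4\,\bar5&\text{none}\\
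5\,\bar3&-\,+&\bar2\,2,\ \ \bar2\,\bst,\ \ \bar0\,0,\ \ \bar0\,\bar5&S_6=1\,0\,5\,\bar3\,\bar2\,2,\quad S_7=1\,0\,5\,\bar3\,\bar0\,0\\
5\,\st&-\,+&\bar2\,3,\ \ \bar0\,4,\ \ \bar0\,\bar1&S_8=\bar4\,0\,5\,\st\,\bar2\,3\\ \hline
\bar4\,\bar4&+\,-&\bar3\,3,\ \ \st\,3&S_9=\st\,\bst\,\bar4\,\bar4\,\bar3\,3\\
\bar4\,\bar3&+\,+&1\,4,\ \ 1\,\bar1,\ \ 5\,4,\ \ 5\,\bar1&S_{10}=\bar0\,4\,\bar4\,\bar3\,5\,\bar1\\
\bar4\,\st&+\,+&1\,0,\ \ 1\,\bar5,\ \ 5\,0,\ \ 5\,\bar5&S_{11}=5\,4\,\bar4\,\st\,5\,0,\quad S_{12}=\bar0\,4\,\bar4\,\st\,1\,\bar5\\ \hline
\bar0\,\bar4&+\,+&\bar4\,0,\ \ \bar4\,\bar5&S_{13}=\bar2\,2\,\bar0\,\bar4\,\bar4\,0,\quad S_{14}=\bar0\,0\,\bar0\,\bar4\,\bar4\,0\\
\bar0\,\bar3&+\,-&\bar2\,2,\ \ \bar2\,\bst,\ \ \bar0\,0,\ \ \bar0\,\bar5&S_{15}=5\,\bar1\,\bar0\,\bar3\,\bar2\,2,\quad S_{16}=5\,\bar1\,\bar0\,\bar3\,\bar0\,0,\\
&&&S_{17}=5\,\bar5\,\bar0\,\bar3\,\bar0\,\bar5\\
\bar0\,\st&+\,-&\bar2\,3,\ \ \bar0\,4,\ \ \bar0\,\bar1&S_{18}=\bar0\,\bar1\,\bar0\,\st\,\bar0\,\bar1\\ \hline
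\bar3\,1&-\,-&\bar3\,3,\ \ \st\,3&S_{19}=\bar3\,3\,\bar3\,1\,\bar3\,3\\
\bar3\,5&-\,-&\bar3\,2,\ \ \bar3\,\bst,\ \ \st\,2,\ \ \st\,\bst&S_{20}=\bar3\,3\,\bar3\,5\,\st\,\bst\\
\bar3\,\bar2&-\,+&1\,0,\ \ 1\,\bar5,\ \ 5\,0,\ \ 5\,\bar5&S_{21}=1\,4\,\bar3\,\bar2\,5\,\bar5\\
\bar3\,\bar0&-\,+&\bar3\,2,\ \ \bar3\,\bst,\ \ \st\,2,\ \ \st\,\bst&\text{none}\\ \hline
\bar2\,1&+\,-&\bar4\,0,\ \ \bar4\,\bar5&S_{22}=\bar0\,\bar5\,\bar2\,1\,\bar4\,0,\quad S_{23}=\bar0\,\bar1\,\bar2\,1\,\bar4\,\bar5\\
\bar2\,5&+\,-&\bar4\,4,\ \ \bar4\,\bar1&S_{24}=5\,\bar5\,\bar2\,5\,\bar4\,\bar1\\
\bar2\,\bar2&+\,+&\bar2\,3,\ \ \bar0\,4,\ \ \bar0\,\bar1&\text{none}\\
\bar2\,\bar0&+\,+&\bar4\,4,\ \ \bar4\,\bar1&S_{25}=5\,0\,\bar2\,\bar0\,\bar4\,\bar1\\ \hline
\st\,1&-\,+&\bar4\,0,\ \ \bar4\,\bar5&\text{none}\\
\st\,5&-\,+&\bar4\,4,\ \ \bar4\,\bar1&S_{26}=1\,4\,\st\,5\,\bar4\,\bar1\\
\st\,\bar2&-\,-&\bar2\,3,\ \ \bar0\,4,\ \ \bar0\,\bar1&\text{none}\\
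\st\,\bar0&-\,-&\bar4\,4,\ \ \bar4\,\bar1&S_{27}=\bar3\,\bst\,\st\,\bar0\,\bar4\,4
\end{array}$$}
\caption{The possible stars.}\label{tab:stars}
\end{table}

\begin{proof}
Write $I_i,L_i,R_i,O_i$ for the signs of $s_i$. Going counterclockwise around $n_i$, we meet in turn the edge to $n_{i+1}$, a corner, the edge to $v$, a corner, and the edge to $n_{i-1}$. The exponents read there are $-O_i$, $R_i$, $-\alpha_i$, $L_i$ and $I_i$, where the middle one comes from (F1). So $s_0,s_2,s_3,s_4$ lie in the left half of Table~\ref{tab:types}, and $s_1,s_5$ in the right half. Rule (F1) for the edge $n_in_{i+1}$ gives
\begin{equation}\label{eq:rim}
I_{i+1}=O_i.
\end{equation}
By (F3), the faces $(v,n_i,n_{i+1})$ and $(n_i,v,n_{i-1})$ read the exponents $-L_{i+1}\phi(\gamma_i,R_i)$ and $-R_{i-1}\phi(L_i,\gamma_{i-1})$ for the edge $vn_i$. By (F2),
$$R_{i-1}L_{i+1}=-\phi(\gamma_i,R_i)\,\phi(L_i,\gamma_{i-1}).$$
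With the values of $\gamma_i$ from \eqref{eq:w}, these six equations are
\begin{equation}\label{eq:spokes}
\begin{aligned}
R_5L_1&=R_0L_0,&\quad R_0L_2&=-1,&\quad R_1L_3&=R_2L_2,\\
R_2L_4&=-1,&R_3L_5&=-L_4,&R_4L_0&=-L_5.
\end{aligned}
\end{equation}

We solve \eqref{eq:rim} and \eqref{eq:spokes} as follows. There are $24$ pairs $s_2s_3$ with $I_3=O_2$. They form the first column of Table~\ref{tab:stars}. Such a pair determines
$$R_0=-L_2,\qquad R_1=L_2R_2L_3,\qquad L_4=-R_2,\qquad L_5=R_2R_3.$$
The second column records $R_0$ and $R_1$. The third lists all pairs $s_4s_5$ with these values of $L_4,L_5$ and with $I_4=O_3$, $I_5=O_4$. For each such candidate, the remaining equations say that
$$(I_0,L_0,R_0)=(O_5,\,-R_4L_5,\,R_0),\qquad(I_1,L_1,R_1,O_1)=(O_0,\,R_5R_0L_0,\,R_1,\,I_2).$$
We look up $s_0$ in the left half of Table~\ref{tab:types}, and then $s_1$ in the right half. The last column lists the outcomes.

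For instance, take the first row. The candidate $\bar3\,3$ forces $s_0=\bar3$ and then requires the signs $(-,+,+,-)$ for $s_1$, which no type has. The candidate $\st\,3$ forces $s_0=\bar4$ and then requires $(+,-,+,-)$, so $s_1=0$.
\end{proof}

\subsection{Absence of flats}

The stars of adjacent vertices overlap in the following way.

\begin{lem}\label{lem:overlap}
Let $v$ be ordinary with star $s_0\cdots s_5$, and suppose that $s_i\in\{j,\bar j\}$ for some $j\in\Zbb/6$. Then $n_i$ is ordinary, and its star $t_0\cdots t_5$ satisfies
$$(t_{j-1},t_j,t_{j+1})=\begin{cases}\big(s_{i+1}^+,\ i,\ s_{i-1}^-\big)&\text{if }s_i=j,\\[2pt]
\big(\,\overline{s_{i-1}^-},\ \bar i,\ \overline{s_{i+1}^+}\,\big)&\text{if }s_i=\bar j.\end{cases}$$
\end{lem}

\begin{proof}
The vertices $n_{i+1},v,n_{i-1}$ are consecutive neighbours of $n_i$ in counterclockwise order. The edges from them to $n_i$ have types $s_{i+1}^+$, $i$ and $s_{i-1}^-$. If $s_i=\bar j$, the star of $n_i$ is computed with the opposite orientation, which reverses the order and bars the types.
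\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noflat}]
We show that none of $S_1,\dots,S_{27}$ occurs in $F$. This contradicts the existence of ordinary vertices.

Let $v$ have a star $s_0\cdots s_5$ other than $S_{26}$ and $S_{27}$. Then $s_2\notin\{\st,\bst\}$. By Lemma~\ref{lem:overlap} with $i=2$, the star of $n_2$ has an entry $t_j\in\{2,\bar2\}$, and that entry together with its two neighbours determines $s_1s_2s_3$. Table~\ref{tab:stars} contains twelve entries $2$ or $\bar2$. They give the following possibilities.
$$\begin{array}{c|c|c|c|c}
\text{star of }n_2&j&t_{j-1}t_jt_{j+1}&s_1s_2s_3&\text{star of }v\\ \hline
S_6\text{ or }S_{15}&4&\bar3\,\bar2\,2&4\,\bar4\,\bar3&S_{10}\\
S_6&5&\bar2\,2\,1&2\,5\,\bar3&\text{none}\\
S_8&4&\st\,\bar2\,3&\bst\,\bar4\,\bar4&S_9\\
S_{13}&0&0\,\bar2\,2&\bar5\,\bar0\,\bar3&S_{17}\\
S_{13}&1&\bar2\,2\,\bar0&\bar5\,1\,\bar3&\text{none}\\
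S_{15}&5&\bar2\,2\,5&0\,5\,\bar3&S_6\text{ or }S_7\\
S_{21}&3&\bar3\,\bar2\,5&4\,\bar3\,\bar0&\text{none}\\
S_{22}&2&\bar5\,\bar2\,1&0\,\bar2\,\bar2&\text{none}\\
S_{23}&2&\bar1\,\bar2\,1&2\,\bar2\,\bar2&\text{none}\\
S_{24}&2&\bar5\,\bar2\,5&0\,\bar2\,\bar0&S_{25}\\
S_{25}&2&0\,\bar2\,\bar0&\bar5\,\bar2\,5&S_{24}
\end{array}$$
So only $S_{26}$, $S_{27}$ and the stars in the last column can occur. In particular $S_8$, $S_{13}$ and $S_{15}$ do not. The table then excludes $S_6,S_7,S_9,S_{17}$, and after that $S_{10}$. We are left with $S_{24},S_{25},S_{26},S_{27}$.

Now apply Lemma~\ref{lem:overlap} with $i=5$.
\begin{itemize}
\item If $v$ has star $S_{24}$ or $S_{25}$, the star of $n_5$ begins with $5\,\bar5\,\bar0$. None of the four remaining stars does.
\item If $v$ has star $S_{27}$, the star of $n_5$ ends with $\bar2\,5\,\bar5$. None of the four does.
\item If $v$ has star $S_{26}$, the star of $n_5$ begins with $5\,\bar5\,\bar2$. It is then $S_{24}$, which has just been excluded.
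\end{itemize}
This proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{$k$-fold triangle groups with $k\geq4$}\label{sec:large}

\subsection{Links from multiplicative subgroups}

Let $q$ be a prime power, let $H\leq\Fbb_q^*$ have order $k\geq2$, and let $m\in\{1,2\}$. Define a bipartite graph $W_m$ on two copies of $H\times\Fbb_q^m$ by joining $(x,u)$ to $(y,v)$ when $v-u=(xy,\dots,xy^m)$. It is an induced subgraph of a graph of Wenger \cite{Wen}. Let $\sigma$ be the maximum of $|\sum_{x\in H}\psi(x)|$ over the non-trivial additive characters $\psi$ of $\Fbb_q$.

\begin{lem}\label{lem:W}
Let $\mu=\min\{mq,\ mk+k\sigma\}$ and assume $\mu<k^2$. Then $W_m$ is the coset graph of a finite group $X$ with respect to cyclic subgroups $A,B$ of order $k$. Its girth is at least $2m+2$, and $\varepsilon_X(A,B)^2\leq\mu/k^2$. There is a homomorphism $X\to H\times H$ that maps $A$ and $B$ isomorphically onto the two factors.
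\end{lem}

\begin{proof}
Let $\Fbb_q^m$ act by translating $u$ and $v$. Let $(s,t)\in H\times H$ multiply $x$ by $s$, $y$ by $t$, and the $j$-th coordinates of $u$ and $v$ by $st^j$. The group $X=\Fbb_q^m\rtimes(H\times H)$ acts regularly on the edges. The stabilizers of two adjacent vertices project isomorphically onto the two factors of $H\times H$.

Consider a cycle of length $2n$ with $2\leq n\leq m+1$, whose vertices have first coordinates $x_1,y_1,\dots,x_n,y_n$. The neighbours of a vertex have distinct first coordinates. So $x_i\neq x_{i+1}$, and the $y_i$ are pairwise distinct because $n\leq3$. Closing the cycle gives $\sum_i(x_i-x_{i+1})y_i^j=0$ for $j=0,\dots,m$. This contradicts the non-vanishing of the Vandermonde determinant.

Decompose the adjacency operator along the characters of $\Fbb_q^m$. The trivial character contributes the eigenvalues $\pm k$ and $0$. Any other character contributes, with both signs, the singular values of a matrix $E=(\psi(xg(y)))_{x,y\in H}$, where $\psi\neq1$ and $g$ is a non-constant polynomial of degree at most $m$. The $(y,y')$ entry of $E^*E$ is $\sum_{x\in H}\psi(x(g(y')-g(y)))$, and $g$ takes each value at most $m$ times. Bounding row sums gives $\|E\|^2\leq mk+k\sigma$. Letting $x$ range over all of $\Fbb_q$ can only increase the norm, and it turns that entry into $q$ if $g(y)=g(y')$ and $0$ otherwise. So $\|E\|^2\leq mq$. Hence $\lambda_2^2\leq\mu<k^2$, and in particular $W_m$ is connected.
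\end{proof}

Say that a $k$-fold triangle group is \textbf{split} if it has a homomorphism to $(\Zbb/k)^3$ sending $a,b,c$ to the standard basis.

\begin{prop}\label{prop:W}
There is a split, non-positively curved, infinite hyperbolic $k$-fold triangle group with property (T) in each of the following cases.
\begin{enumerate}[(i)]
\item Some prime power $q\equiv1\pmod k$ satisfies $6q\leq k^2$.
\item $k$ is sufficiently large.
\end{enumerate}
\end{prop}

\begin{proof}
Take the links $W_1,W_1,W_2$. Once Lemma~\ref{lem:W} applies, the group is split and its half girths are at least $3,3,4$. It is then infinite and hyperbolic by Theorem~\ref{thm:NPC}.

In case (i) we have $\varepsilon_0^2,\varepsilon_1^2\leq1/6$ and $\varepsilon_2^2\leq1/3$. Since $2/3+1/(3\sqrt3)<1$, Theorem~\ref{thm:EJ} applies.

For (ii), Linnik's theorem \cite{Lin} provides an absolute constant $L$ and a prime $q\equiv1\pmod k$ with $q\leq k^L$. By Bourgain--Glibichuk--Konyagin \cite{BGK}, there is $\delta>0$, depending only on $L$, such that $\sigma\leq|H|q^{-\delta}$ whenever $q$ is a large prime and $|H|\geq q^{1/L}$. So $\mu/k^2\to0$ as $k\to\infty$, and Theorem~\ref{thm:EJ} applies for large $k$.
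\end{proof}

\subsection{Links from Ramanujan graphs}

\begin{prop}\label{prop:Ram}
Let $q$ be a power of a prime $p$, and let $k=q+1$. There are finite groups $X^{(n)}$, generated by cyclic subgroups $A,B$ of order $k$, whose coset graphs have girth tending to infinity and satisfy the strict inequality $\varepsilon_{X^{(n)}}(A,B)<2\sqrt q/k$.
\end{prop}

\begin{proof}
We use a lattice of the kind considered in \cite{Mor}. Let $F=\Fbb_q(t)$ and $K=\Fbb_{q^2}$. Let $D=K(t)\oplus K(t)z$ be the quaternion algebra over $F$ with $z^2=t$ and $z\lambda=\lambda^qz$ for $\lambda\in K$. It ramifies exactly at $0$ and $\infty$. For a finite place $v$, let $\mathcal O_v$ be the completion of the order $K[z]$, and let $\mathcal O_\infty=K[[z^{-1}]]$. These are maximal orders. Let $\nu$ be the place $t=1$. The group $D_\nu^*/F_\nu^*\cong\mathrm{PGL}_2(F_\nu)$ acts on the $k$-regular tree $T$, and $\mathcal O_\nu$ determines a vertex $o$. Set
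$$\Lambda=\{\gamma\in D^*/F^*\mid\gamma\in F_v^*\mathcal O_v^*\text{ for all }v\neq\nu\}.$$

\emph{The action on $T$.} The reduced norm of an element of $\Lambda$ has even valuation at every $v\neq\nu$, hence also at $\nu$. So $\Lambda$ preserves the bipartition of $T$. Suppose that $\gamma\in\Lambda$ fixes $o$. Then $\gamma\in F_v^*\mathcal O_v^*$ for all $v$. Divisors of degree $0$ on the projective line are principal, so $\gamma$ can be rescaled to lie in every $\mathcal O_v^*$, and hence in $K^*$. The stabilizer of $o$ is therefore the cyclic group $A=K^*/\Fbb_q^*$ of order $k$. It acts regularly on the set $\mathbf P^1(\Fbb_q)$ of neighbours of $o$.

The element $g=1+z$ has reduced norm $1-t$. It sends $o$ to a neighbour, and it normalizes $\mathcal O_v$ for all $v\neq\nu$. So $B=gAg^{-1}$ lies in $\Lambda$. It follows that $\Lambda=\grp{A,B}$ and that $\Lambda$ acts regularly on the edges of $T$.

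\emph{The quotients.} Let $\Lambda_n$ consist of the elements of $\Lambda$ that lie in $F_0^*(1+z^n\mathcal O_0)$. The $\Lambda_n$ form a decreasing chain of normal subgroups of finite index with trivial intersection, and $Q_n=\Lambda_1/\Lambda_n$ is a $p$-group. Since $g\equiv1$ modulo $z$, both $A$ and $B$ map isomorphically onto $\Lambda/\Lambda_1\cong K^*/\Fbb_q^*$. So $\Lambda_1$ acts regularly on each part of $T$. The girth of $\Lambda_n\backslash T$ tends to infinity, and for large $n$ this graph is the coset graph of $X^{(n)}=\Lambda/\Lambda_n$.

\emph{The eigenvalues.} For every congruence subgroup $\Delta$ of $D^*/F^*$, each eigenvalue of $\Delta\backslash T$ other than $\pm k$ has modulus at most $2\sqrt q$. This is the standard consequence of Drinfeld's theorem \cite{Dri} and the Jacquet--Langlands correspondence for quaternion algebras \cite{JL}; see \cite[Theorem~1.1]{LSV} with $d=2$. It applies to $\Lambda_n$.

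It remains to exclude the eigenvalue $2\sqrt q$. On one part of $\Lambda_n\backslash T$, the square of the adjacency operator is a sum of $k^2$ elements of $Q_n$ acting in the regular representation. Modulo $p$, the elements of the $p$-group $Q_n$ are simultaneously unitriangular. So the characteristic polynomial is congruent to a power of $\lambda-k^2\equiv\lambda-1$. As $4q\equiv0\pmod p$, the integer $4q$ is not a root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Take $X_0=C_k\times C_k$ and $X_2=X^{(n)}$, where $n$ is so large that the girth is at least $14$. Then $\varepsilon_0=0$ and $\varepsilon_2^2<4(k-1)/k^2$. It suffices to find $X_1$ with girth at least $6$ and
$$\varepsilon_1^2\leq1-4(k-1)/k^2=(k-2)^2/k^2.$$
Indeed, the triangle group is then infinite and hyperbolic by Theorem~\ref{thm:NPC}, and it has (T) by Theorem~\ref{thm:EJ}. The largest order of its finite subgroups tends to infinity with $n$, so infinitely many isomorphism classes arise.

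For $k\geq8$ take $X_1=X^{(n)}$. For $k=6$ take $W_1$ with $q=7$, so that $\varepsilon_1^2\leq7/36$. For $k=5$ take the Heisenberg group over $\Fbb_5$, which has girth $6$ and $\varepsilon_1^2=1/5$ by \cite[\S7.1]{CCKW}.

For $k=4$, take two copies of $\Zbb/15$ and join $u$ to $v$ when $v-u\in\{1,2,4,8\}$. The $60$ maps $u\mapsto2^ju+s$ act regularly on the edges, with cyclic vertex stabilizers of order $4$. The non-zero differences of $\{1,2,4,8\}$ are the twelve non-multiples of $5$, each occurring once. So the graph is connected and has no $4$-cycle. For a fifteenth root of unity $\zeta\neq1$ we have
$$|\zeta+\zeta^2+\zeta^4+\zeta^8|^2=4-(1+\zeta^5+\zeta^{10})\in\{1,4\}.$$
Hence $\varepsilon_1^2=1/4$, as required.
\end{proof}

\subsection{The remaining values of $k$}

\begin{lem}\label{lem:central}
Let $G$ be a split, non-positively curved $d$-fold triangle group, and let $d$ divide $k$. Then some finite central extension of $G$ is a $k$-fold triangle group into which its vertex groups embed.
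\end{lem}

\begin{proof}
In $G\times(\Zbb/k)^3$, let $\tilde a,\tilde b,\tilde c$ be the products of $a,b,c$ with the three standard basis vectors. They have order $k$. Any two of them generate a finite group, in which the two cyclic subgroups meet trivially. Let $\tilde G$ be the $k$-fold triangle group defined by these three finite groups. They embed in $\tilde G$, because $\tilde G$ maps to $G\times(\Zbb/k)^3$.

Since $G$ is split, the kernel of $\grp{\tilde a,\tilde b}\to\grp{a,b}$ is the central subgroup $\grp{\tilde a^d,\tilde b^d}$, and likewise for the other two pairs. So $\tilde a^d,\tilde b^d,\tilde c^d$ commute with all three generators of $\tilde G$. They generate a finite central subgroup, and the quotient by it is $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The case $k=2$ is excluded by \cite{BJS}, and the last assertion is Proposition~\ref{prop:W}(ii).

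Split, non-positively curved, infinite hyperbolic $d$-fold triangle groups with (T) exist for
$$d=8,\ 10,\ 12,\ 15,\ 18,\ 25,\ 27,$$
by Proposition~\ref{prop:W}(i) with $q=9,11,13,16,19,101,109$. They also exist for every prime $d\geq7$: the group $\mathscr G_{HC_2^{(1)}}(d)$ of \cite[Theorem~1.3]{CCKW} is such a group, and it is split because its relators are $a^d,b^d,c^d$ and commutators. Hyperbolicity and property (T) pass to extensions with finite kernel. So Lemma~\ref{lem:central} settles every multiple of one of these values of $d$.

The integers $k\geq3$ that are not such multiples are $3,4,5,6$ and $9$. The first is covered by Theorem~\ref{thm:main}, and the others by Theorem~\ref{thm:families}.
\end{proof}

\end{document}
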